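\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
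\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\SK}{\mathbb{S}_{K(n)}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\title{On Hopkins' Picard group and the period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthel--Schlank--Stapleton--Weinstein that determines the algebraic $K(n)$-local Picard group at every height and every prime. The argument stays on Lubin--Tate space and uses no perfectoid geometry. A growth estimate for the Gross--Hopkins period map shows that an equivariant line bundle acquires a bounded invariant connection after a twist. A computation of invariants modulo $p$ then shows that this connection is trivial, apart from one class at $n=p=2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
This article gives a new proof of the main theorem of \cite{BSSW}. Fix a prime $p$ and a height $n\geq 2$. Let $E$ be Morava $E$-theory of height $n$ over $\overline{\F}_p$, let $A=\pi_0E$ be the Lubin--Tate ring, and let $\G$ be the extended Morava stabilizer group. Hopkins' Picard group $\Pic_{n,p}$ consists of the invertible $K(n)$-local spectra up to equivalence. Completed $E$-homology defines a homomorphism \cite{HMS}
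\[
\varepsilon\colon \Pic_{n,p}\to\Pic^{\alg}_{n,p}
\]
to the group of invertible Morava modules. These are the free graded $E_*$-modules of rank one with a continuous semilinear action of $\G$.

\begin{thmx}[Barthel--Schlank--Stapleton--Weinstein]\label{thm:A}
Let $n\geq 2$ and put $\mathcal Z_{n,p}=\varprojlim_j \Z/p^j(2p^n-2)$. Then
\[
\Pic^{\alg}_{n,p}\cong \mathcal Z_{n,p}\oplus\Z_p\oplus(\Z/2)^{\oplus e(n,p)},
\qquad
e(n,p)=\begin{cases}0,&p>2;\\ 2,&p=2,\ n\geq3;\\ 3,&p=2,\ n=2.\end{cases}
\]
The first summand is topologically generated by $\varepsilon(\Sigma\SK)$, and the second by $\varepsilon(\SK[\det]^{\otimes(p-1)})$, where $\SK[\det]$ is the determinant sphere. The map $\varepsilon$ is onto if $(n,p)\neq(2,2)$. If $(n,p)=(2,2)$, its image is a direct summand of index at most $2$.
\end{thmx}

This determines $\Pic_{n,p}$ itself whenever $\varepsilon$ is injective, for instance when $n>2$ and $p>(n^2+1)/2$ \cite{HMS}.

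At height $2$ the group had been computed earlier, by Hopkins and Lader for $p\geq5$ \cite{Lader}, by Karamanov and Goerss--Henn--Mahowald--Rezk for $p=3$ \cite{Kar,GHMR}, and by Henn for $p=2$ (unpublished). For $n\geq3$ the only earlier proof we know is that of \cite{BSSW}. It transports the problem through the isomorphism between the Lubin--Tate and Drinfeld towers \cite{SW}, and then applies the theorems of Colmez--Dospinescu--Nizio{\l} on the $p$-adic cohomology of Drinfeld space \cite{CDN1,CDN2}. We use neither ingredient. Our one substantial geometric input is the period map of Gross and Hopkins \cite{GH}, in the form of explicit power series.

Theorem \ref{thm:A} will be deduced from a statement about continuous group cohomology. Put $W=W(\overline{\F}_p)$. Let $t\colon\G\to A^*$ be the cocycle of $\pi_{-2}E$, and let $\langle t\rangle$ be its projection to the principal units.

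\begin{thmx}\label{thm:B}
There is a homomorphism $\wt\colon H^1(\G,A^*)\to\Z_p$, the \emph{weight}, with $\wt(\langle t\rangle^s)=s$ for all $s\in\Z_p$. If $(n,p)\neq(2,2)$, the sequence
\[
0\to H^1(\G,W^*)\to H^1(\G,A^*)\xrightarrow{\wt}\Z_p\to0
\]
is exact. If $(n,p)=(2,2)$, the kernel of $\wt$ is $H^1(\G,W^*)\oplus\Z/2$.
\end{thmx}

This sequence takes the place of the fundamental exact sequence of \cite{BSSW}.

\subsection{Main ideas of the proof}
We regard a cocycle $c\colon\G\to A^*$ as an equivariant line bundle and differentiate the action. On the generic fiber of Lubin--Tate space, which is an open polydisc, we get an action of $\mathfrak{sl}_n$. The period map shows that the isotropy algebras are maximal parabolics, so their action on the fibers is described by one number. This number is the weight. When it is zero, the action comes from an invariant flat connection, that is, from a closed $1$-form $\eta$ with $g\eta-\eta=\dlog c_g$. We must prove that $\eta=\dlog f$ for a unit $f$ of $A$. There are two steps.

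The first step shows that $\eta$ is bounded. On the polydisc of radius $p^{-1/p^N}$, the logarithm series shows that each element of the Lie algebra acts with norm $O(p^N)$. A single monomial of the period map shows that $n-1$ of the resulting vector fields have determinant at least a constant times $p^{(n-1)N}$. These two rates cancel exactly in Cramer's rule.

The second step removes the denominators. Solve $\dlog f=\eta$ formally, and consider the first term of the Taylor series $f(u+y)/f(u)$ that is not integral. After rescaling, it reduces modulo $p$ to a nonzero invariant tensor $\sum h_i(du_i)^{m}$, with $m$ a power of $p$. Such a tensor can exist only for $n=p=2$, and in that case one explicit involution finishes the argument.

Several of our tools have a history. The differentiated action goes back to \cite{GH}, and its analytic properties are studied in \cite{Sheth}. Passing from a Lie algebra action to a connection is familiar from Beilinson--Bernstein localization; compare \cite{Taylor}. Equivariant line bundles on the Drinfeld half plane, with and without connection, are studied in \cite{AW,Linden}. The tensor in the second step is a higher version of the $p$-curvature \cite{Katz70}. The reduction of Theorem \ref{thm:A} to cohomology follows \cite{HMS,BSSW}, and the use of a discriminant at $n=p=2$ is adapted from \cite{BSSW}.

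\section{The algebraic Picard group}\label{sec:pic}

In this section we fix notation, compute $H^1(\G,W^*)$, and deduce Theorem \ref{thm:A} from Theorem \ref{thm:B}. All cocycles and characters are continuous.

\subsection{The Lubin--Tate ring}\label{ssec:notation}
The facts recalled here are standard; see \cite{GH,DH95}. Put $k=\overline{\F}_p$ and $K=W[1/p]$, and let $\sigma\in\Gamma=\Gal(k/\F_p)$ be the Frobenius. Write $A=W\ps{u_1,\dots,u_{n-1}}$, with maximal ideal $\mm$, and set $u_n=1$. As the universal deformation of the Honda formal group we take the law $H$ with logarithm $\sum_{j\geq0} b_jx^{p^j}$, where
\begin{equation}\label{eq:log}
b_0=1,\qquad pb_j=\sum_{i=1}^{\min(j,n)}b_{j-i}\,u_i^{p^{j-i}}.
\end{equation}
Its $p$-series satisfies
\begin{equation}\label{eq:pseries}
[p](x)\equiv u_ix^{p^i}\pmod{p,u_1,\dots,u_{i-1},x^{p^i+1}}\qquad(1\leq i\leq n).
\end{equation}

The endomorphism ring of the Honda group is the maximal order $\OO_D$ of a central division algebra $D$ over $\Q_p$. It is generated by $W(\F_{p^n})$ and an element $\Pi$ with $\Pi^n=p$ and $\Pi a=\sigma(a)\Pi$. We have $\G=S\rtimes\Gamma$ with $S=\OO_D^*$. The group $S$ acts $W$-linearly on $A$, and $\Gamma$ acts on coefficients. The character $\det\colon\G\to\Z_p^*$ is the reduced norm on $S$ and is trivial on $\Gamma$.

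The coordinate $x$ gives a generator $\ell$ of $\pi_{-2}E=\Lie H$, and $t$ is defined by $g\ell=t_g\ell$. The element $v_1=u_1\ell^{1-p}$ is invariant modulo $p$. We write $t=[\bar t\,]\langle t\rangle$ according to the decomposition $A^*=k^*\times(1+\mm)$.

The torus $T=W(\F_{p^n})^*\subset S$ fixes the origin $u_1=\dots=u_{n-1}=0$, which is the canonical lift, and $t_a(0)=a$ for $a\in T$. A root of unity $\zeta\in\mu_{p^n-1}\subset T$ multiplies $\ell$ by $\zeta$ and $u_i$ by $\zeta^{p^i-1}$.

\subsection{Constant classes}
Call a class in $H^1(\G,A^*)$ \emph{constant} if it comes from $H^1(\G,W^*)$.

\begin{lem}\label{lem:constant}
The map $H^1(\G,W^*)\to H^1(\G,A^*)$ is injective, and
\[
H^1(\G,W^*)\cong\Z/(p^n-1)\oplus\Hom(\Z_p^*,1+p\Z_p).
\]
The first summand is generated by $[\bar t\,]$, and the second is embedded by $\psi\mapsto\psi\circ\det$.
\end{lem}

\begin{proof}
The map $x\mapsto\sigma(x)/x$ is surjective on $W^*$, so $H^1(\Gamma,W^*)=0$. Since $\G$ is a semidirect product, restriction identifies $H^1(\G,W^*)$ with $\Hom(S,W^*)^\Gamma$.

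Reduction modulo $\Pi$ and the principal part of $\det$ give a map $S\to\F_{p^n}^*\times(1+p\Z_p)$, which is already surjective on $T$. We recall the classical argument that its kernel is topologically generated by commutators. Let $g\equiv1+x\Pi^i\pmod{\Pi^{i+1}}$ lie in the kernel, with $i\geq1$ and $x\in\F_{p^n}$. It is enough to find a commutator congruent to $g$. Modulo $\Pi^{i+1}$ we have
\[
[\zeta,1+y\Pi^i]\equiv1+(\zeta^{1-p^i}-1)y\Pi^i,\qquad
[1+\Pi,1+y\Pi^{i-1}]\equiv1+(y^p-y)\Pi^i,
\]
the second for $i\geq2$. The first formula settles the case $n\nmid i$. If $n\mid i$, then $\det g=1$ forces $x$ to have trace zero, so $x=y^p-y$ for some $y\in\F_{p^n}$ and the second formula applies.

Every character $\F_{p^n}^*\to W^*$ is a power of the Teichm\"uller character and is $\Gamma$-equivariant. A character of $1+p\Z_p$ is equivariant exactly when its values lie in $1+p\Z_p$. This gives the isomorphism. Finally, a character of $S$ is determined by its restriction to $T$. That restriction can be read off from the class in $H^1(\G,A^*)$ by evaluating at the origin, which proves injectivity.
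\end{proof}

\subsection{From cohomology to the Picard group}
We need four published facts from topology. They are usually stated over $\F_{p^n}$, and carry over to $k$ by extension of scalars.
\begin{enumerate}
\item A $K(n)$-local spectrum is invertible if and only if its Morava module is free of rank one \cite[Theorem 1.3]{HMS}.
\item There is a spectrum $\SK[\det]$ whose Morava module is $E_*$ twisted by $\det$ \cite{BBGS}.
\item For an open subgroup $U$, the Morava module of $E^{hU}$ is $\mathrm{Map}(\G/U,E_*)$, and the unit maps $E_*$ to the constant functions \cite{DH04}.
\item The spectra $X$ with $K(n)_*X\cong K(n)_*$ form a subgroup of finite index in $\Pic_{n,p}$, and this subgroup is an abelian pro-$p$ group \cite[Proposition 14.3]{HS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:A}, assuming Theorem \ref{thm:B}]
By Theorem \ref{thm:B} and Lemma \ref{lem:constant},
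\[
H^1(\G,A^*)=Z\oplus\Hom(\Z_p^*,1+p\Z_p)\oplus Q.
\]
Here $Z\cong\Z_p\oplus\Z/(p^n-1)$ is topologically generated by $t$, and $Q$ is $\Z/2$ for $n=p=2$ and zero otherwise. For odd $p$, the middle summand is a copy of $\Z_p$ generated by $\det^{p-1}$. For $p=2$, it is the sum of such a copy and $\Hom(\Z_2^*,\{\pm1\})\cong(\Z/2)^{\oplus2}$.

The modules concentrated in even degrees form a subgroup $H^1(\G,A^*)$ of index $2$ in $\Pic^{\alg}_{n,p}$, which is therefore profinite. The class $\varepsilon(\Sigma\SK)$ is odd and its square is $t$. So the procyclic group it generates contains $Z$ with index $2$, is isomorphic to $\mathcal Z_{n,p}$, and is a complement to the other two summands. This gives the structure of $\Pic^{\alg}_{n,p}$ and, by (2), the stated generators.

Let $X\in\Pic_{n,p}$. By (4), some positive power of $X$ is the image of $1$ under a homomorphism $\Z_p\to\Pic_{n,p}$. The composite with $\varepsilon$ is continuous, because subgroups of finite index in $\Z_p$ are open. Hence the image of $\varepsilon$ contains the closed subgroup generated by $\varepsilon(X)$. In particular it contains $\mathcal Z_{n,p}\oplus\Z_p$.

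For $p=2$, let $\psi\colon\Z_2^*\to\{\pm1\}$ be nontrivial and put $U=\ker(\psi\circ\det)$. By (1) and (3), the cofiber of $\SK\to E^{hU}$ is invertible and realizes $\psi\circ\det$; compare \cite{CSY}. Thus in all cases the image of $\varepsilon$ contains a complement of $Q$, which proves the last two assertions.
\end{proof}

\section{The period map and the weight}\label{sec:weight}

The goal of this section is to define the weight, and to attach a bounded $1$-form to each cocycle of weight zero.

\subsection{Results of Gross--Hopkins}
For $N\geq0$ put $r_N=p^{-1/p^N}$. Let $\OO_N$ be the Banach algebra of power series over $K$ that converge on the closed polydisc $|u_i|\leq r_N$, with its multiplicative Gauss norm $|\cdot|_N$, normalized by $|p|=1/p$. Then $\OO=\bigcap_N\OO_N$ is the ring of analytic functions on the open unit polydisc. If $h\in\OO$ and $|h|_N$ stays bounded along a sequence $N\to\infty$, then the coefficients of $h$ obey the same bound, so $h\in A[1/p]$. Elements of $\mm^j$ have norm at most $r_N^j$. In particular, the action of $\G$ on $A$ extends to an isometric action on each $\OO_N$.

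\begin{thm}[{Gross--Hopkins \cite[\S\S21--23]{GH}; see also \cite{GHbull,DH95}}]\label{thm:GH}
The limits
\[
w_0=\lim_{j\to\infty}p^jb_{nj},\qquad w_i=\lim_{j\to\infty}p^{j+1}b_{nj+i}\quad(1\leq i\leq n-1)
\]
exist in $\OO$, and $[w_0:\dots:w_{n-1}]$ is an \'etale map from the open polydisc to $\mathbb P^{n-1}_K$. The $K$-span $V$ of $w_0\ell,\dots,w_{n-1}\ell$ in $\OO\ell$ is stable under $S$, and the action of $S$ extends to an isomorphism of algebras $K\otimes_{\Q_p}D\cong\End_K(V)$.
\end{thm}

Write $\bw=(w_0,\dots,w_{n-1})$ and $\partial_i=\partial/\partial u_i$, and put $J=\det(\bw,\partial_1\bw,\dots,\partial_{n-1}\bw)$.

\begin{lem}\label{lem:lower}
We have $J\in A^*$. If $n$ divides $N$, then $|w_0^n/J|_N\geq p^{(n-1)N-n}$.
\end{lem}

\begin{proof}
Unwinding \eqref{eq:log} gives
\[
b_j=\sum p^{-r}\,u_{i_1}u_{i_2}^{p^{i_1}}\cdots u_{i_r}^{p^{i_1+\dots+i_{r-1}}},
\]
the sum being over sequences $(i_1,\dots,i_r)$ in $\{1,\dots,n\}$ with sum $j$. Distinct sequences give distinct monomials, since for $i<n$ the base $p$ digits of the exponent of $u_i$ record where the entries equal to $i$ begin.

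In particular $w_0\equiv1$ and $w_i\equiv u_i$ modulo terms of degree at least $2$, so $J(0)=1$. Since the period map is \'etale, $J$ is a unit in $\OO$. Both $|J|_N$ and $|J^{-1}|_N$ are at least $1$, so both equal $1$, and $J\in A^*$.

Now let $N=nM$. The sequences consisting of $N$ ones followed by copies of $n$ contribute to $w_0$ the term
\[
p^{-(n-1)M}u_1^{1+p+\dots+p^{N-1}}.
\]
The exponent of $u_1$ is less than $p^N$, so $|w_0|_N\geq p^{(n-1)M-1}$.
\end{proof}

\subsection{Differentiating a cocycle}
Let $c\colon\G\to A^*$ be a cocycle, and let $\pi_c(g)h=c_g\cdot g(h)$ be the twisted action on $\OO_N$. Fix $j\geq1$. All $g$ in some open subgroup $S_j\subset S$ satisfy $c_g-1\in\mm^j$ and $gu_i-u_i\in\mm^{j+1}$ for every $i$. Checking on monomials, we get the bound
\begin{equation}\label{eq:opnorm}
\|\pi_c(g)-1\|_N\leq r_N^{\,j}\qquad(g\in S_j,\ N\geq0)
\end{equation}
for the operator norm. Thus $\pi_c$ is a continuous homomorphism from $S$ to the unit group of the Banach algebra of bounded operators on $\OO_N$. A continuous homomorphism of Banach Lie groups over $\Q_p$ is analytic \cite[Ch.~III, \S8, no.~1]{Bou}. So $\pi_c$ has a derivative $d\pi_c$, which is a representation of the Lie algebra $D=\Lie S$. By the product rule,
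\[
d\pi_c(a)h=\xi_a(h)+\lambda^c_a\,h,\qquad \lambda_a^c=\frac{d}{ds}\Big|_{s=0}c_{\exp(sa)},
\]
where $\xi_a=\sum_j\xi_a(u_j)\partial_j$ is the derivative of the untwisted action. These are compatible as $N$ varies, so $\xi_a(u_j)$ and $\lambda^c_a$ lie in $\OO$. The compatibility of $d\pi_c$ with brackets and with conjugation by $g\in\G$ reads
\begin{align}
\xi_{[a,b]}&=[\xi_a,\xi_b], & \lambda^c_{[a,b]}&=\xi_a(\lambda^c_b)-\xi_b(\lambda^c_a),\label{eq:bracket}\\
g\xi_ag^{-1}&=\xi_{gag^{-1}}, & g(\lambda^c_a)&=\lambda^c_{gag^{-1}}+(\dlog c_g)(\xi_{gag^{-1}}).\label{eq:conj}
\end{align}
We extend $\xi$ and $\lambda^c$ linearly to $K\otimes D$, which we identify with $M_n(K)$ by means of the basis $w_i\ell$ of $V$.

\begin{lem}\label{lem:upper}
For each $a\in M_n(K)$, the norms $|\lambda^c_a|_N$ and $|\xi_a(u_j)|_N$ are $O(p^N)$ as $N\to\infty$.
\end{lem}

\begin{proof}
By linearity we may assume that $a\in D$ is so small that $g=\exp(a)$ is defined and lies in $S_1$. This condition does not depend on $N$. By \eqref{eq:opnorm},
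\[
d\pi_c(a)=\lim_{i\to\infty}\frac{\pi_c(g)^{p^i}-1}{p^i}=\sum_{i\geq1}\frac{(-1)^{i-1}}{i}\bigl(\pi_c(g)-1\bigr)^i,
\]
and this operator has norm at most $\sup_i\, i\,p^{-i/p^N}\leq p^N$. Applying it to $1$ bounds $\lambda^c_a$. The same estimate for the trivial cocycle bounds $\xi_a(u_j)$.
\end{proof}

\subsection{The weight}

\begin{prop}\label{prop:weight}
For each cocycle $c$ there are a unique $\wt(c)\in\Z_p$ and a unique form $\eta_c\in\bigoplus_j\OO\,du_j$ such that
\begin{equation}\label{eq:weight}
\lambda^c_a=\wt(c)\,\lambda^t_a+\eta_c(\xi_a)\qquad\text{for all }a\in\mathfrak{sl}_n(K).
\end{equation}
Both are additive in $c$, and they have the following properties.
\begin{enumerate}
\item If $c_g=\chi_g\cdot g(h)/h$ with $\chi_g\in W^*$ and $h\in A^*$, then $\wt(c)=0$ and $\eta_c=\dlog h$.
\item We have $\wt(\langle t\rangle^s)=s$ for $s\in\Z_p$.
\item If $\wt(c)=0$, then $\eta_c$ is closed, and $g\eta_c-\eta_c=\dlog c_g$ for all $g\in\G$.
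\end{enumerate}
\end{prop}

\begin{proof}
Extend $\xi$, $\lambda^c$ and $\lambda^t$ to $\OO$-linear maps on $\mathfrak{sl}_n(\OO)$. Differentiating the action of $S$ on $V$ gives
\begin{equation}\label{eq:linear}
\lambda^t_a\,\bw+\sum_j\xi_a(u_j)\,\partial_j\bw=\bw a.
\end{equation}
The vectors $\bw,\partial_1\bw,\dots,\partial_{n-1}\bw$ form a basis of $\OO^n$. If we write $a$ in this basis, \eqref{eq:linear} says that its first row is $(\lambda^t_a,\xi_a(u_1),\dots,\xi_a(u_{n-1}))$. Therefore $(\lambda^t,\xi)$ maps $\mathfrak{sl}_n(\OO)$ onto $\OO\oplus\bigoplus_j\OO\,\partial_j$. The kernel of $\xi$ is the parabolic $\mathfrak p$ of traceless matrices with first row $(*,0,\dots,0)$. The kernel of $(\lambda^t,\xi)$ consists of those with first row zero, and it equals $[\mathfrak p,\mathfrak p]$ for the $\OO$-bilinear bracket.

If $a=\sum f_ia_i$ and $b=\sum h_ia_i$ lie in $\mathfrak p$, with $a_i\in\mathfrak{sl}_n(K)$, then \eqref{eq:bracket} gives
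\[
\lambda^c_{[a,b]}=\sum_i h_i\,\xi_a(\lambda^c_{a_i})-\sum_i f_i\,\xi_b(\lambda^c_{a_i})=0.
\]
So $\lambda^c$ factors through $(\lambda^t,\xi)$. That is, $\lambda^c_a=\kappa\lambda^t_a+\eta_c(\xi_a)$ for a unique function $\kappa\in\OO$ and a unique form $\eta_c$. Apply $g\in\G$ to this identity, for $a\in D$ of trace zero. By \eqref{eq:conj} and uniqueness,
\[
g\kappa=\kappa,\qquad g\eta_c-\eta_c=\dlog c_g-\kappa\dlog t_g .
\]
Hence $\kappa$ is killed by every $\xi_a$, and so it is constant. As it is fixed by $\Gamma$, it lies in $\Q_p$.

To see that $\kappa\in\Z_p$, consider the character $a\mapsto c_a(0)$ of $T$. It is $\Gamma$-equivariant, so its values are fixed by $\sigma^n$, and it is an endomorphism of $T$. Its derivative $a\mapsto\lambda^c_a(0)$ therefore preserves the lattice $\log T\subset\Q_{p^n}$. For $a\in\Q_{p^n}$, the vector field $\xi_a$ vanishes at the origin and $\lambda^t_a(0)=a$. So this derivative is multiplication by $\kappa$ on the nonzero subspace of elements of trace zero. It follows that $\wt(c):=\kappa$ lies in $\Z_p$. The same description proves (2).

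Additivity follows from $\lambda^{cc'}=\lambda^c+\lambda^{c'}$. In (1), the derivative of the character $\chi|_S$ vanishes on $\mathfrak{sl}_n$, so $\lambda^c_a=\xi_a(h)/h$. For (3), it remains to note that \eqref{eq:bracket} now says $d\eta_c(\xi_a,\xi_b)=0$ for all $a$ and $b$.
\end{proof}

\subsection{A boundedness result}

\begin{prop}\label{prop:bounded}
If $\wt(c)=0$, then $\eta_c$ has coefficients in $A[1/p]$.
\end{prop}

\begin{proof}
For $1\leq i\leq n-1$, let $a_i\in\mathfrak{sl}_n(K)$ send $w_i\ell$ to $w_0\ell$ and kill the other basis vectors of $V$. By \eqref{eq:linear} we have $\xi_{a_i}(w_j/w_0)=\delta_{ij}$. So the square matrix $\Xi=(\xi_{a_i}(u_j))$ is inverse to the Jacobian matrix of the functions $w_j/w_0$, and $\det\Xi=w_0^n/J$.

Write $\eta_c=\sum\eta_j\,du_j$. Then \eqref{eq:weight} gives the linear system $\sum_j\Xi_{ij}\eta_j=\lambda^c_{a_i}$. By Cramer's rule, $\eta_j\det\Xi$ is a determinant of size $n-1$, all of whose entries have norm $O(p^N)$ by Lemma \ref{lem:upper}. Thus $|\eta_j\det\Xi|_N=O(p^{(n-1)N})$. By Lemma \ref{lem:lower}, $|\eta_j|_N$ is bounded as $N$ runs through the multiples of $n$.
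\end{proof}

\section{Invariants in characteristic $p$}\label{sec:modp}

Put $R=A/p$, with maximal ideal $\mm_R$ and fraction field $F$, and let $F^s$ be a separable closure of $F$. In this section we determine the $S$-invariant tensors of the form $\sum h_i(du_i)^m$ over $F$, where $m$ is a power of $p$.

Any regular system of parameters of $R$ is a $p$-basis of $F$ and of $F^s$. So its differentials form a basis of $\Omega^1_{F^s}$, and the kernel of $d$ on $F$ is $F^p$. Let $\widetilde S$ be the group of automorphisms of $F^s$ that extend the action of some element of $S$. It contains $\Gal(F^s/F)$, and its fixed field is $F^S$.

\subsection{A logarithmic frame}
The following lemma is a mod $p$ form of the theory of Serre--Tate coordinates \cite{Katz81}, combined with Igusa's irreducibility theorem at the first level. We prove it directly.

\begin{lem}\label{lem:frame}
There are $q_1,\dots,q_{n-1}\in(F^s)^*$ such that the forms $\dlog q_j$ are a basis of $\Omega^1_{F^s}$, and their $\F_p$-span $\LL$ is stable and irreducible under $\widetilde S$.
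\end{lem}

\begin{proof}
Over $R$, the $p$-series is a unit times $P(x^p)$, where $P\in R[Y]$ is a Weierstrass polynomial of degree $p^{n-1}$. By \eqref{eq:pseries}, for $1\leq i\leq n-1$ the coefficient of $Y^{p^{i-1}}$ in $P$ is a unit multiple of $u_i$ modulo $(u_1,\dots,u_{i-1})$. So these coefficients form a regular system of parameters. Moreover $P(Y)/Y$ is irreducible over $F$. Indeed, its monic factors are Weierstrass polynomials over $R$, and its constant term is not in $\mm_R^2$.

The law $H$ has height one over $F^s$, so it is isomorphic there to the multiplicative law. The finite group scheme $G=\operatorname{Spec}F^s[x]/P(x^p)$, obtained from $H[p]$ by base change, is therefore an extension
\[
0\to\mu_p\to G\to\pi_0(G)\to0,\qquad \pi_0(G)\cong\F_p^{\,n-1}.
\]
Its components are the schemes $\operatorname{Spec}F^s[x]/(x^p-y)$, where $y$ runs over the roots of $P$. Each is a $\mu_p$-torsor, so by Kummer theory it has the form $\operatorname{Spec}F^s[z]/(z^p-q_y)$, and $y\mapsto\dlog q_y$ is a homomorphism $\pi_0(G)\to\Omega^1_{F^s}$. Let $\LL$ be its image. It depends only on the isomorphism class of $G$. Every element of $S$ carries $H$ to an isomorphic formal group, so $\LL$ is stable under $\widetilde S$. The Galois group permutes the nonzero roots of $P$ transitively, hence also the lines in $\LL$. So $\LL$ is irreducible.

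As $\dim_{\F_p}\LL\leq n-1$, it remains to show that $\LL$ spans $\Omega^1_{F^s}$. Let $\partial$ be a derivation of $F^s$ that kills every $q_y$. On the component indexed by $y$, write $x=\sum h_iz^i$ with $h_i\in F^s$. Then $y=\sum h_i^pq_y^i$, so $\partial y=0$. Thus $\partial$ kills all roots of $P$, hence its coefficients, hence a regular system of parameters. So $\partial=0$.
\end{proof}

\subsection{Invariant functions and tensors}
Let $S'$ be the kernel of the action of $\widetilde S$ on the finite set $\LL$, and let $k'\subset F^s$ be its fixed field. By Artin's lemma, $k'$ is a finite separable extension of $F^S$.

\begin{prop}\label{prop:functions}
We have $F^S=k$, and hence $k'=k$.
\end{prop}

We do not claim that this statement is new. Questions of this kind are studied in \cite{Chai,Koh}, and the recent preprints \cite{Ma,OAI} treat the much harder problem of classifying invariant prime ideals. The proof below is independent of those works.

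\begin{proof}
Let $\mathcal D$ be the $F^s$-vector space of derivations of $F^s$ that kill $F^S$, or equivalently $k'$. It is stable under $\widetilde S$ and under $p$th powers.

We first show that $\mathcal D\neq0$. Otherwise there are $n-1$ invariant functions $f_i/h_i$, with $f_i,h_i\in R$, whose differentials are independent. Then $\delta=\det(h_i\partial_jf_i-f_i\partial_jh_i)$ is nonzero, say $\delta\notin\mm_R^r$. Suppose that $g\in S$ acts nontrivially on $R$, and let $s$ be the largest integer such that all $gu_j-u_j$ lie in $\mm_R^s$. Taylor's formula gives
\[
0=h_i\,g(f_i)-f_i\,g(h_i)\equiv\sum_j(h_i\partial_jf_i-f_i\partial_jh_i)(gu_j-u_j)\pmod{\mm_R^{2s}}.
\]
So $\delta\cdot(gu_j-u_j)\in\mm_R^{2s}$ for all $j$, which forces $s<r$. Consequently the open subgroup of $S$ that acts trivially on $R/\mm_R^r$ acts trivially on $R$. Its elements then lift to automorphisms of $H$ over $R$. These commute with each other, since $H$ has height one over $F$. This is a contradiction, because no open subgroup of $\OO_D^*$ is abelian.

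Identify a derivation $\partial$ with the vector $(\partial q_j/q_j)_j\in(F^s)^{n-1}$. The group $S'$ acts coordinatewise on these vectors. The reduced echelon basis of $\mathcal D$ is unique, so it is fixed by $S'$ and its entries lie in $k'$. Let $\partial=(x_j)_j$ be a member of this basis. Since $\partial x_j=0$, we have $\partial^pq_j=x_j^pq_j$. So $\partial^p-\partial=(x_j^p-x_j)_j$ is an element of $\mathcal D$ that vanishes in all pivot positions. It is therefore zero, and all $x_j$ lie in $\F_p$.

Thus $\mathcal D$ is spanned by its intersection with the dual $\LL^\vee=\F_p^{\,n-1}$ of $\LL$. This intersection is nonzero and $\widetilde S$-stable, so it is all of $\LL^\vee$, and $\mathcal D$ contains every derivation. Hence each element of $F^S$ has a $p$th root in $F$, and this root is again invariant. It follows that $F^S\subset\bigcap_iF^{p^i}=k$.
\end{proof}

When $n=2$ we write $u$ for $u_1$, and $\ord$ for the order of vanishing in $F=k(\!(u)\!)$.

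\begin{prop}\label{prop:tensors}
Let $m\geq1$ be a power of $p$, and let $\theta=\sum h_i(du_i)^m\in\Sym^m\Omega^1_F$ be nonzero and $S$-invariant. Then $n=p=2$ and $\ord h_1=2m$, and $\theta$ is unique up to a factor in $k^*$.
\end{prop}

\begin{proof}
Taking $m$th powers is additive, so $\theta=\sum x_j(\dlog q_j)^m$ for unique $x_j\in F^s$. These coefficients are fixed by $S'$, so they lie in $k$. Then $\sum x_j\otimes\dlog q_j$ is a nonzero $\widetilde S$-invariant element of $k\otimes_{\F_p}\LL$, and so $\LL$ has a nonzero invariant vector. Since $\LL$ is irreducible, we conclude that $n=2$, that $\LL$ is spanned by an $S$-invariant form $h\,du$ with $h\in F^*$, and that $\theta\in k^*(h\,du)^m$.

By Theorem \ref{thm:GH}, an element $g\in S$ multiplies $J\,du\,\ell^2=(w_0\,dw_1-w_1\,dw_0)\ell^2$ by $\det g\in\Z_p^*$. Hence
\[
v_1^2\,(J\,du\,\ell^2)^{p-1}=u^2(J\,du)^{p-1}
\]
is invariant modulo $p$. Its ratio to $(h\,du)^{p-1}$ lies in $F^S=k$, so $\ord h=2/(p-1)$. On the other hand, $\mu_{p^2-1}$ scales $u$ by all $(p+1)$st roots of unity. So $p+1$ divides $\ord h+1=(p+1)/(p-1)$. This gives $p=2$ and $\ord h=2$.
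\end{proof}

\section{The kernel of the weight}\label{sec:kernel}

We now combine the two previous sections. Let $c$ be a cocycle of weight zero, and put $\eta=\eta_c$. Since $\eta$ is closed, there is a unique $f\in K\ps{u_1,\dots,u_{n-1}}$ with $f(0)=1$ and $\dlog f=\eta$.

\subsection{An integrality result}
Introduce new variables $y=(y_1,\dots,y_{n-1})$ and write
\[
\tau(u,y)=\frac{f(u+y)}{f(u)}=1+\tau_1+\tau_2+\cdots,
\]
with $\tau_i$ homogeneous of degree $i$ in $y$. The coefficients of $\tau_i$ are polynomials over $\Q$ in the coefficients of $\eta$ and their derivatives. So $\tau_i\in A[1/p][y]$ by Proposition \ref{prop:bounded}.

Suppose that all $\tau_i$ lie in $A[y]$. Setting $u=0$ shows that $f\in A^*$. By Proposition \ref{prop:weight}(3) we then have $\dlog(c_g\,f/g(f))=0$, so the class of $c$ is constant.

Assume from now on that the class of $c$ is not constant. Let $m\geq1$ be minimal with $\tau_m\notin A[y]$, and let $j\geq1$ be minimal with $p^j\tau_m\in A[y]$. Reducing $p^j\tau_m$ modulo $p$ and putting $y_i=du_i$, we obtain a nonzero element $\theta\in\Sym^m\Omega^1_F$.

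\begin{prop}\label{prop:obstruction}
The integer $m$ is a power of $p$, and $\theta$ is a $\G$-invariant tensor of the form $\sum h_i(du_i)^m$. Consequently, nonconstant classes of weight zero can exist only if $n=p=2$.
\end{prop}

\begin{proof}
Take the part of degree $m$ in $(y,y')$ of the identity $\tau(u,y+y')=\tau(u,y)\,\tau(u+y,y')$. The terms $\tau_i$ with $i<m$ are integral, and so are their Taylor expansions in $u$. We find
\[
\tau_m(u,y+y')\equiv\tau_m(u,y)+\tau_m(u,y')\pmod{A[y,y']}.
\]
So $\theta$ is a homogeneous additive polynomial in characteristic $p$. Therefore $m$ is a power of $p$ and $\theta$ has the stated form.

Let $\G$ act diagonally on $A\ps{y}=W\ps{u,u+y}$. This action preserves the ideal $(y)$, so it extends to $A[1/p]\ps{y}$. On $(y)^m/(y)^{m+1}$ it is the usual action on symmetric tensors, with $y_i=du_i$. Now $\tau$ is the unique element of $1+(y)$ whose logarithmic differential in the variables $y$ is $\eta(u+y)$. Since $g\eta=\eta+\dlog c_g$, it follows that
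\[
g\tau=\tau\cdot c_g(u+y)/c_g(u).
\]
The last factor is integral and congruent to $1$ modulo $(y)$. Hence $g\tau_m\equiv\tau_m$ modulo $A\ps{y}+(y)^{m+1}$, and $\theta$ is invariant. The final assertion follows from Proposition \ref{prop:tensors}.
\end{proof}

\subsection{The anomaly at $n=p=2$}
In this subsection $n=p=2$.

\begin{lem}\label{lem:atmost}
If $c$ has weight zero and is not constant, then $m=j=1$. The constant classes have index at most $2$ in the kernel of $\wt$.
\end{lem}

\begin{proof}
We first normalize $f$. Changing $c$ by the coboundary of $h\in A^*$ multiplies $f$ by $h/h(0)$, and does not affect $m$, $j$ or $\theta$. Since $H^1(\mu_3,1+\mm)=0$, we may assume that $c$ takes values in $W^*$ on $\mu_3\subset T$. Then $\mu_3$ fixes $\eta$, so $f=\sum f_iu^i$ is a power series in $z=u^3$.

Suppose that $i$ is the least exponent with $f_i\neq0$ and $m\nmid i$. Let $s$ be the largest power of $2$ dividing $i$. Then $s<m$, so the series
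\[
u^s\tau_s/y^s=f^{-1}\sum_l\binom lsf_lu^l
\]
is integral. Its coefficient of $u^i$ is $\binom isf_i$, and $\binom is$ is odd. So $f_i\in W$, and we can remove this term by multiplying $f$ by $1-f_iu^i$. The product of the successive corrections converges in $1+zW\ps{z}$. We may therefore assume that
\[
f=1+\gamma z^m+\gamma'z^{2m}+\cdots\in K\ps{z^m}.
\]
Then $\tau_m=\bigl(\binom{3m}m\gamma u^{2m}+\cdots\bigr)y^m$, and $\binom{3m}m$ is odd. By Proposition \ref{prop:tensors}, $\theta$ vanishes to order exactly $2m$. Hence $2^j\gamma\in W^*$.

Next we use the element $\iota=\sqrt{-3}=1+2\zeta\in T$, where $\zeta$ is a primitive cube root of unity. From \eqref{eq:log} we compute
\[
w_0\equiv1+u^3/2,\qquad w_1\equiv u+u^4,\qquad w_1/w_0\equiv u+u^4/2\pmod{u^7}.
\]
The element $\zeta$ acts on $w_0\ell$ and $w_1\ell$ by $\zeta$ and $\zeta^2$. By Theorem \ref{thm:GH}, $\iota$ acts on them by $\sqrt{-3}$ and $-\sqrt{-3}$, so it negates $w_1/w_0$. As $\iota$ fixes the origin, we can solve for $\iota(u)$:
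\[
\iota(u)\equiv-u-u^4\pmod{u^7},\qquad \iota(z)\equiv-z-3z^2\pmod{z^3}.
\]
By Proposition \ref{prop:weight}(3), the series $\iota(f)/f$ equals $c_\iota/c_\iota(0)$, so it is integral.

If $m\geq2$, then $\iota(z)^m\equiv z^m\pmod{z^{m+1}}$, and therefore
\[
\iota(f)/f\equiv1+\gamma\bigl(\iota(z)^m-z^m\bigr)\pmod{z^{2m+1}}.
\]
Since $m$ is a power of $2$, we have $\iota(z)^m\equiv z^m+z^{2m}\pmod{2,z^{2m+1}}$. So the coefficient of $z^{2m}$ in $\iota(f)/f$ is a unit times $\gamma$, which is not integral. This contradiction shows that $m=1$. Then $\iota(f)/f=1-2\gamma z+\cdots$, which shows that $j=1$.

So for a nonconstant class, $\eta_c$ is not integral, while $2\eta_c$ is integral and reduces to a nonzero $\G$-invariant form. There is at most one such form, by Proposition \ref{prop:tensors} and because $k^\Gamma=\F_2$. If $c$ and $c'$ are both nonconstant, then $\eta_{c/c'}=\eta_c-\eta_{c'}$ is therefore integral, and $c/c'$ must be constant.
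\end{proof}

\begin{lem}\label{lem:atleast}
There is a nonconstant class $\alpha\in H^1(\G,A^*)$ of weight zero and order $2$.
\end{lem}

\begin{proof}
The algebra $B=A\ps{x}/([2](x)/x)$ is free of rank $3$ over $A$ and carries a continuous semilinear action of $\G$. Let $\alpha$ be the cocycle of $\bigwedge^3B$ for the generator $1\wedge x\wedge x^2$.

Modulo $2$, the $2$-series is a power series in $x^2$ beginning with $ux^2$. So the Weierstrass polynomial of $[2](x)/x$ has the form $x^3+2\beta_2x^2+\beta_1x+2\beta_0$, where $\beta_0\in A^*$ and $\beta_1$ reduces to a uniformizer of $R$. Its discriminant is $4\Delta$, where
\[
\Delta=\beta_1^2\beta_2^2-\beta_1^3-16\beta_0\beta_2^3-27\beta_0^2+18\beta_0\beta_1\beta_2\equiv(\beta_0+\beta_1\beta_2)^2+\beta_1^3\pmod 2.
\]
Thus $\Delta\in A^*$, and $d\Delta\equiv\beta_1^2\,d\beta_1\not\equiv0\pmod2$. The change of basis formula for discriminants gives $g(\Delta)=\alpha_g^2\Delta$, so $\alpha^2$ is a coboundary. By Proposition \ref{prop:weight}, $\wt(\alpha)=0$ and $\eta_\alpha=\frac12\dlog\Delta$. This form is not integral, so $\alpha$ is not constant, by part (1) of the same proposition.
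\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Proposition \ref{prop:weight}, the weight defines a homomorphism $H^1(\G,A^*)\to\Z_p$ that sends $\langle t\rangle^s$ to $s$ and kills the constant classes. By Lemma \ref{lem:constant}, these classes form a copy of $H^1(\G,W^*)$. If $(n,p)\neq(2,2)$, they are the whole kernel, by Proposition \ref{prop:obstruction}. If $(n,p)=(2,2)$, Lemmas \ref{lem:atmost} and \ref{lem:atleast} show that the kernel is $H^1(\G,W^*)\oplus\Z/2$, with the second summand generated by $\alpha$. This proves Theorem \ref{thm:B}, and with it Theorem \ref{thm:A}. \qed

\end{document}
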